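\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\HH{\mathcal{H}}
\newcommand\NN{\mathcal{N}}
\newcommand\Ps{\mathcal{P}}
\newcommand\Gs{\mathcal{G}}
\newcommand\dd{\,{\rm d}}

\newtheorem{Def}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}

\title{Cubic nonlinear Schr\"odinger equation on the three dimensional ball: a short proof without gradient bilinear estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Anton's wellposedness theorem for the cubic Schr\"odinger equation on the ball of $\RR^3$ with Dirichlet boundary conditions. Of the two bilinear estimates assumed in that theorem, the one involving a gradient turns out to be unnecessary. The proof uses one splitting of the solution into low and high frequencies, and bounds the Duhamel integral directly through its time increments. We recover local wellposedness for radial data in $H^s$, $s>\frac12$, and global wellposedness for radial data of finite energy.
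\end{abstract}

\section{Introduction}

Let $B$ be the unit ball of $\RR^3$ and $F(u)=|u|^2u$. We study the problem
\begin{equation}\label{NLS}
\left\{
\begin{array}{rcll}
i\partial_t u+\Delta u&=&F(u)&\text{in }\RR\times B,\\
u|_{t=0}&=&u_0&\text{in }B,\\
u&=&0&\text{on }\RR\times\partial B.
\end{array}
\right.
\end{equation}

On compact manifolds without boundary, Burq, G\'erard and Tzvetkov \cite{BGT}, building on Bourgain \cite{Bo}, reduced the wellposedness of the cubic equation to a bilinear $L^2$ estimate for free solutions. Anton \cite{An} carried this reduction over to the ball. Since the gradient does not respect the Dirichlet condition, she assumed a second bilinear estimate, with a gradient on one factor, and she verified both estimates for radial data. The same pair of estimates was then proved and used by Jiang \cite{Ji} on surfaces with boundary and by Planchon \cite{Pl} on domains of $\RR^3$. For random radial data below $H^{1/2}$, see the recent work \cite{BCST}.

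We write $A$ for $-\Delta$ with Dirichlet conditions, $S(t)=e^{-itA}$, and $H^s_D$ for the domain of $A^{s/2}$, with norm $\|A^{s/2}f\|_{L^2}$. The letters $L,M,N$ range over $\{1,2,4,\dots\}$, and $P_N=\mathbf 1_{[N,2N)}(\sqrt A)$. Throughout, $\HH$ is either $L^2(B)$ or its radial subspace $L^2_{rad}(B)$. In the second case all function spaces are understood to consist of radial functions.

\begin{Def}
Property $\Ps_s$ holds on $\HH$ if, for all $N,L$ and all $f=P_Nf$, $g=P_Lg$ in $\HH$,
\begin{equation}\label{P}
\|S(t)f\;S(t)g\|_{L^2((0,1)\times B)}\le C\min(N,L)^s\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
\end{Def}

The windows $[N,\delta N]$ of \cite{An}, with $\delta>1$ fixed, define the same property. The second hypothesis of \cite{An}, called $\Gs_s$, is (\ref{P}) with $N^{-1}\nabla S(t)f$ in place of $S(t)f$. The following result is Theorem 1.1 of \cite{An} with that hypothesis removed.

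\begin{thm}\label{main}
Let $s_0>0$ and suppose that $\Ps_{s_0}$ holds on $\HH$. Let $s_0<s<\frac{13}2$ and $R>0$. There are $T=T(R,s)>0$ and a space $X\subset C([-T,T],H^s_D)$ with the following properties.
\begin{enumerate}
\item[(i)] If $\|u_0\|_{H^s_D}\le R$, then (\ref{NLS}) has exactly one solution $u\in X$.
\item[(ii)] The map $u_0\mapsto u\in C([-T,T],H^s_D)$ is Lipschitz and $C^\infty$ on this ball.
\item[(iii)] If also $u_0\in H^\sigma_D$ with $s_0<\sigma<\frac{13}2$, then $u\in C([-T,T],H^\sigma_D)$, with a bound depending only on $R$, $s$, $\sigma$ and $\|u_0\|_{H^\sigma_D}$.
\end{enumerate}
For $s<2$ one can take the Bourgain space $X=X^{s,b}_T$, for some $b>\frac12$. For $s\ge2$ one can take $X=C([-T,T],H^s_D)$.
\end{thm}

\begin{rem}
The statement in \cite{An} puts no upper bound on $s$ and $\sigma$, although the frequency summation there requires $s<2$. A bound is necessary, and $\frac{13}2$ is the exact one: Appendix \ref{sharp} gives a radial eigenfunction from which no solution in $C([-T,T],H_D^{13/2})$ starts. Thus Theorem \ref{main} covers every exponent for which the statement is true.
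\end{rem}

For radial data it is now enough to check a single estimate.

\begin{prop}[\cite{An}]\label{radial}
Property $\Ps_s$ holds on $L^2_{rad}(B)$ for every $s>\frac12$.
\end{prop}

\begin{cor}\label{global}
For radial data, the conclusions of Theorem \ref{main} hold for all $\frac12<s<\frac{13}2$. If $u_0\in H^1_0(B)$ is radial, the solution extends to $u\in C(\RR,H^1_0(B))$ and is unique, locally in time, in $X^{1,b}$ for some $b>\frac12$. For $1\le\sigma<\frac{13}2$, the flow preserves $H^\sigma_D$ and, on each compact time interval, is $C^\infty$ and Lipschitz on bounded subsets of $H^\sigma_D$.
\end{cor}

The proof of Theorem \ref{main} rests on three observations.

First, when the Laplacian is moved onto a cubic product, as in \cite{An}, it produces the term $|v|\,|\nabla v|^2$. The role of $\Gs_s$ is to keep these two gradients in separate bilinear estimates. We leave them together. The estimate (\ref{P}) with $f=g$ is an $L^4$ bound, it passes to the gradient by elliptic regularity, and Cauchy--Schwarz then puts both derivatives on one factor: see (\ref{grad}).

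Second, to estimate $P_NF(u)$ we only compare $F(u)$ with $F(v)$, where $v$ is the part of $u$ at frequencies up to $N$. This replaces the sum over four frequencies and its two regimes.

Third, (\ref{P}) gains a power of the length of a short time interval, at an arbitrarily small cost in derivatives. This bounds the increments of the Duhamel integral, hence its $H^b$ norm in time. We therefore need no decomposition in modulation, no spaces $X^{s,-b'}$, and no inhomogeneous estimate for Bourgain spaces.

Several ingredients are borrowed. The integration by parts is Anton's, and the transfer from free solutions to $X^{s,b}$ is the standard one \cite{BGT}. Planchon \cite{Pl} already bounds some products of gradients through $L^4$ norms, alongside the gradient bilinear estimate. The low/high comparison comes from nonlinear interpolation \cite{Ta,ABITZ}. The use of increments is in the spirit of the Christ--Kiselev lemma \cite{CK} and of the space $V^2$ \cite{HHK}. Proposition \ref{radial} is proved as in \cite{An}, with the counting argument of \cite{BGT}. We do not discuss the special nonradial estimate in the last part of \cite{An}, on which the wellposedness results do not depend.

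Section \ref{proof} proves Theorem \ref{main} for exponents below $2$, and Section \ref{bilinear} treats radial data. Appendix \ref{high} adds the exponents from $2$ to $\frac{13}2$ by a classical argument that needs no bilinear estimate.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $s_0<s<2$. Fix $\theta\in(0,\frac12)$ so small that
\[
s_1:=(1-2\theta)s_0+4\theta<s,
\]
and put $b=\frac{1+\theta}2$. The letter $I$ denotes a compact time interval of length $0<|I|\le1$. Implicit constants never depend on time intervals or frequencies. The range of $P_N$ consists of finite sums of eigenfunctions, which are smooth on $\overline B$ and vanish on $\partial B$.

\subsection{$X^{s,b}$ spaces}

For $u:I\to\HH$, put $U(t)=S(-t)u(t)$ and
\begin{equation}\label{norm}
\|u\|_0^2=\frac1{|I|}\int_I\|U(t)\|_{L^2}^2\dd t+|I|^\theta\iint_{I\times I}\frac{\|U(t)-U(t')\|_{L^2}^2}{|t-t'|^{2+\theta}}\dd t\dd t'.
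\end{equation}
This is the squared $H^b((0,1),L^2)$ norm of $U$ after $I$ is rescaled to $(0,1)$. For $\sigma\ge0$, let $X^\sigma(I)$ be the Hilbert space with norm $\|u\|_\sigma=\|A^{\sigma/2}u\|_0$. For $I=[-T,T]$ it is the usual space $X_T^{\sigma,b}$, with an equivalent norm. Clearly
\begin{equation}\label{dyadic}
\|S(t)f\|_\sigma=\|f\|_{H^\sigma_D},\qquad \|u\|_\sigma^2\simeq\sum_NN^{2\sigma}\|P_Nu\|_0^2 .
\end{equation}
Extend the rescaled $U$ to an element of $H^b(\RR,L^2)$. As $b>\frac12$, its Fourier transform is integrable by Cauchy--Schwarz. Hence, on $I$,
\begin{equation}\label{rep}
u(t)=\int_\RR e^{it\tau}S(t)f_\tau\dd\tau,\qquad\int_\RR\|f_\tau\|_{L^2}\dd\tau\lesssim\|u\|_0 ,
\end{equation}
and if $u=P_Nu$ we may take $f_\tau=P_Nf_\tau$. It follows that $X^\sigma(I)\subset C(I,H^\sigma_D)$, and then from (\ref{norm}) that restriction to a subinterval is bounded, both with uniform constants.

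\begin{lem}\label{lin}
Let $J\subset I$ be an interval, $u\in X^0(I)$ and $v\in X^s(I)$. Then
\begin{align}
\|(P_Nu)\,v\|_{L^2(J\times B)}&\lesssim|J|^\theta\,\|P_Nu\|_0\,\|v\|_s,\label{bil}\\
\|P_Nu\|_{L^4(I\times B)}+N^{-1}\|\nabla P_Nu\|_{L^4(I\times B)}&\lesssim N^{s_1/2}\|P_Nu\|_0.\label{L4}
\end{align}
\end{lem}

\begin{proof}
Let $f=P_Nf$ and $g=P_Lg$ have unit $L^2$ norm. The norm of $S(t)f\,S(t)g$ in $L^2(J\times B)$ is $O(L^{s_0})$, by $\Ps_{s_0}$ and a time translation. It is also $O(|J|^{1/2}L^2)$, because $H^2_D\subset L^\infty$. Taking the geometric mean with weights $1-2\theta$ and $2\theta$, it is $O(|J|^\theta L^{s_1})$. By (\ref{rep}) and Minkowski's inequality, for $u,v\in X^0(I)$,
\begin{equation}\label{bil0}
\|P_Nu\,P_Lv\|_{L^2(J\times B)}\lesssim|J|^\theta L^{s_1}\|P_Nu\|_0\|P_Lv\|_0.
\end{equation}
Summing over $L$ gives (\ref{bil}), since $s_1<s$. Taking $v=u$ and $L=N$ gives the bound on the first term of (\ref{L4}).

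If $\varphi$ is smooth on $\overline B$ and vanishes on $\partial B$, then
\[
\|\nabla\varphi\|_{L^4}^4=-\int_B\overline\varphi\;{\rm div}(|\nabla\varphi|^2\nabla\varphi)\lesssim\|\varphi\|_{L^4}\|\nabla^2\varphi\|_{L^4}\|\nabla\varphi\|_{L^4}^2 .
\]
With the elliptic estimate $\|\varphi\|_{W^{2,4}}\lesssim\|\Delta\varphi\|_{L^4}$ \cite[Lemma 9.17]{GT}, this yields $\|\nabla\varphi\|_{L^4}^2\lesssim\|\varphi\|_{L^4}\|A\varphi\|_{L^4}$. Take $\varphi=P_Nu(t)$, use Cauchy--Schwarz in time, and apply the $L^4$ bound just proved to $P_Nu$ and to $AP_Nu$. This bounds the second term of (\ref{L4}).
\end{proof}

By (\ref{L4}), $X^s(I)\subset L^4(I\times B)$. So $F(u)$ is integrable when $u\in X^s(I)$, and for $t_0\in I$ we can define, one eigenfunction at a time,
\[
\NN(u)(t)=\int_{t_0}^tS(t-t')F(u(t'))\dd t'.
\]
Solving the equation on $I$ with value $u_0$ at time $t_0$ means finding a fixed point of
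\[
\Phi(u)=S(t-t_0)u_0-i\NN(u).
\]
We need only one nonlinear estimate.

\begin{lem}\label{fund}
For $0<\sigma<2$ and $u\in X^s(I)\cap X^\sigma(I)$,
\[
\|\NN(u)\|_\sigma\le C_\sigma|I|^\theta\|u\|_s^2\|u\|_\sigma .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main} for $s,\sigma<2$]
We have $\NN(u)=\mathcal T(u,u,u)$ for a symmetric $\RR$-trilinear map $\mathcal T$, given by the polarization formula
\[
\mathcal T(u_1,u_2,u_3)=\frac1{48}\sum_{\epsilon\in\{\pm1\}^3}\epsilon_1\epsilon_2\epsilon_3\,\NN(\epsilon_1u_1+\epsilon_2u_2+\epsilon_3u_3).
\]
Lemma \ref{fund} with $\sigma=s$ bounds the right side for unit vectors $u_j$. So $\mathcal T$ has norm at most $K|I|^\theta$ on $X^s(I)$, for some constant $K$, and
\begin{equation}\label{lip}
\|\NN(u)-\NN(v)\|_s\le3K|I|^\theta\max(\|u\|_s,\|v\|_s)^2\|u-v\|_s .
\end{equation}
Take $t_0=0$ and $I=[-T,T]$ with $12K|I|^\theta R^2\le\frac12$. Then $\Phi$ maps the ball of radius $2R$ in $X^s(I)$ to itself and is a $\frac12$-contraction there. Its fixed point is a $2$-Lipschitz function of $u_0$. It is a $C^\infty$ function of $u_0$ by the implicit function theorem, since $\NN$ is a polynomial whose derivative has norm at most $\frac12$ on that ball.

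If two solutions in $X^s(I)$ agree at some time $t_0$, then (\ref{lip}) on a short interval shows that they agree near $t_0$. By continuity and connectedness they agree on $I$. This proves (i) and (ii).

For (iii) we may assume $s<\sigma<2$. Let $R'\lesssim R$ bound $\|u(t)\|_{H^s_D}$ on $I$. Suppose that $u(t_0)\in H^\sigma_D$, where $t_0\in I'\subset I$ and $(12K+4C_\sigma)|I'|^\theta R'^2\le\frac12$. The Picard iterates $u^{(n)}$ on $I'$, with data $u(t_0)$ and $u^{(0)}=0$, satisfy $\|u^{(n)}\|_s\le2R'$ and converge to $u$ in $X^s(I')$. Lemma \ref{fund} gives
\[
\|u^{(n+1)}\|_\sigma\le\|u(t_0)\|_{H^\sigma_D}+\tfrac12\|u^{(n)}\|_\sigma .
\]
By weak compactness, $u\in X^\sigma(I')$ with norm at most $2\|u(t_0)\|_{H^\sigma_D}$. The allowed length of $I'$ does not depend on this norm, so finitely many steps cover $I$.
\end{proof}

\subsection{Proof of Lemma \ref{fund}}

Put $a_M=\|P_Mu\|_0$. Fix $N$ and set
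\[
v=\sum_{M\le N}P_Mu,\qquad w=|u|+|v|,\qquad G=w\,|u-v|+N^{-2}\big(w\,|\Delta v|+|\nabla v|^2\big).
\]
Note that $\|v\|_s\le\|u\|_s$. Hence (\ref{bil}) holds with $w$ as the second factor and $\|u\|_s$ on the right side.

\medskip\noindent\emph{Step 1: the size of $G$.}
By (\ref{L4}) and Cauchy--Schwarz,
\begin{equation}\label{grad}
\|\nabla v\|_{L^4(I\times B)}^2\lesssim\Big(\sum_{M\le N}M^{1+\frac{s_1}2}a_M\Big)^2\le\Big(\sum_MM^{s_1}a_M\Big)\Big(\sum_{M\le N}M^2a_M\Big).
\end{equation}
The first factor on the right is $O(\|u\|_s)$. For the other two terms of $G$, apply (\ref{bil}) to each dyadic piece of $u-v$ and of $\Delta v$. Altogether,
\begin{equation}\label{G}
\|G\|_{L^2(I\times B)}\lesssim\|u\|_s\sum_M\min\Big(1,\frac{M^2}{N^2}\Big)a_M .
\end{equation}

\medskip\noindent\emph{Step 2: increments of the Duhamel integral.}
Let $f=P_Nf\in\HH$ have unit norm, and put $\tilde f=N^2A^{-1}f$, so that $\|\tilde f\|_{L^2}\le1$. The function $F(v(t))$ is smooth and vanishes on $\partial B$, so it lies in the domain of $A$. Therefore
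\[
\langle F(u),S(t)f\rangle=\langle F(u)-F(v),S(t)f\rangle-N^{-2}\langle\Delta F(v),S(t)\tilde f\rangle .
\]
Pointwise, $|F(u)-F(v)|\lesssim w^2|u-v|$ and $|\Delta F(v)|\lesssim|v|^2|\Delta v|+|v||\nabla v|^2$. Thus
\[
|\langle F(u),S(t)f\rangle|\lesssim\int_B\big(|S(t)f|+|S(t)\tilde f|\big)\,w\,G\dd x .
\]
Integrate over $J=[t_1,t_1+h]\subset I$, use Cauchy--Schwarz, and apply (\ref{bil}) to $w\,S(t)f$ and $w\,S(t)\tilde f$. Taking the supremum over $f$, we find that $W(t)=S(-t)P_N\NN(u)(t)$ satisfies
\begin{equation}\label{incr}
\|W(t_1+h)-W(t_1)\|_{L^2}\lesssim h^\theta\|u\|_s\|G\|_{L^2([t_1,t_1+h]\times B)}.
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.}
We insert (\ref{incr}) in the definition (\ref{norm}). For the first term we use $W(t_0)=0$. For the second, Fubini's theorem shows that the integral of $\|G\|^2_{L^2([t_1,t_1+h]\times B)}$ with respect to $t_1$ is at most $h\|G\|^2_{L^2(I\times B)}$. We obtain
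\[
\|P_N\NN(u)\|_0^2\lesssim\Big(|I|^{2\theta}+|I|^\theta\int_0^{|I|}\frac{h^{2\theta+1}}{h^{2+\theta}}\dd h\Big)\|u\|_s^2\|G\|_{L^2(I\times B)}^2 ,
\]
and the bracket equals $(1+\theta^{-1})|I|^{2\theta}$. Together with (\ref{G}), this gives
\[
N^\sigma\|P_N\NN(u)\|_0\lesssim|I|^\theta\|u\|_s^2\sum_M\min\Big(\Big(\frac NM\Big)^\sigma,\Big(\frac MN\Big)^{2-\sigma}\Big)M^\sigma a_M .
\]
For $0<\sigma<2$, the sum is the convolution of $(M^\sigma a_M)$ with a summable sequence on the dyadic numbers. Young's inequality in $\ell^2$ and (\ref{dyadic}) finish the proof. \qed

\section{Radial data: proof of Proposition \ref{radial} and Corollary \ref{global}}\label{bilinear}

\begin{proof}[Proof of Proposition \ref{radial}]
With $r=|x|$, the functions $e_k=(2\pi)^{-1/2}r^{-1}\sin(k\pi r)$, $k\ge1$, form an orthonormal basis of $L^2_{rad}(B)$, and $Ae_k=\pi^2k^2e_k$. They satisfy
\[
\|e_ke_l\|_{L^2}^2\le\frac1\pi\int_0^\infty\frac{\sin^2(l\pi r)}{r^2}\dd r\lesssim l .
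\]
By symmetry let $L\le N$, and write $f=\sum c_ke_k$, $g=\sum_{l\le L}d_le_l$. Put
\[
\Lambda_m=\{(k,l):\ k\ge1,\ 1\le l\le L,\ k^2+l^2=m\}.
\]
If $\Lambda_m$ contains two distinct points $(k,l)$ and $(k',l')$, then $k\le|k^2-k'^2|=|l^2-l'^2|\le L^2$, so $m\le2L^4$. An integer $m$ has $O(m^\epsilon)$ representations as a sum of two squares, for every $\epsilon>0$ \cite[\S18.7]{HW}. Hence $\#\Lambda_m\lesssim_\epsilon L^\epsilon$ for all $m$. The product $S(t)f\,S(t)g$ has period $2/\pi$ in time. Parseval's identity and Cauchy--Schwarz give
\[
\|S(t)f\,S(t)g\|_{L^2((0,1)\times B)}^2\lesssim\sum_m\Big\|\sum_{(k,l)\in\Lambda_m}c_kd_l\,e_ke_l\Big\|_{L^2}^2\lesssim_\epsilon L^{1+\epsilon}\|f\|_{L^2}^2\|g\|_{L^2}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
The local statement is Theorem \ref{main} with $\HH=L^2_{rad}(B)$ and $\frac12<s_0<s$. Now take $s=1$, and let $E(u)=\frac12\|\nabla u\|_{L^2}^2+\frac14\|u\|_{L^4}^4$. If $u_0\in H^2_D$, then by (iii) and the equation, $u$ is continuous in $H^2_D$ and $C^1$ in $L^2$. Hence
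\[
\frac{\rm d}{{\rm d}t}E(u)={\rm Re}\,\langle Au+F(u),\partial_tu\rangle={\rm Re}\,\langle i\partial_tu,\partial_tu\rangle=0 .
\]
By (ii) and density, $E$ is conserved for all radial data in $H^1_0$. It controls the $H^1_0$ norm, so the local theorem can be iterated with a fixed time step. By (iii), the $H^\sigma_D$ norm stays bounded on compact time intervals, uniformly for bounded sets of data. On such an interval the flow is therefore a composition of finitely many of the maps in (ii).
\end{proof}

\begin{center}
{\bf APPENDIX: exponents from $2$ on}
\end{center}
\appendix

\section{End of the proof of Theorem \ref{main}}\label{high}

We use the classical description of the spaces $H_D^\mu$ \cite{Gr,LM}. For all $\mu\ge0$, $H_D^\mu\subset H^\mu(B)$. For $\mu\in(\frac32,\frac92)\setminus\{\frac52\}$, $H^\mu_D$ is the closed subspace of $H^\mu(B)$ defined by $f|_{\partial B}=0$ and, if $\mu>\frac52$, $\Delta f|_{\partial B}=0$. For these $\mu$ we claim that
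\begin{equation}\label{prod}
\|f_1f_2f_3\|_{H^\rho_D}\lesssim\|f_1\|_{H^\mu_D}\|f_2\|_{H^\mu_D}\|f_3\|_{H^\rho_D},\qquad0\le\rho\le\mu .
\end{equation}
By density we may take the $f_j$ to be finite sums of eigenfunctions. For $\rho=\mu$, the space $H^\mu(B)$ is an algebra, and the boundary conditions hold because each term of $\Delta(f_1f_2f_3)$ contains an undifferentiated factor. For $\rho=0$, use $H^\mu\subset L^\infty$. The other cases follow by interpolation in $f_3$.

Let $I=[-T,T]$. We gain regularity by differentiating the equation in time, as in Kato \cite{Ka}.

\begin{lem}\label{boot}
Let $2\le\sigma<\frac{13}2$. There is a $C^\infty$ map
\[
\Psi:C(I,H_D^{7/4})\times H^\sigma_D\to C(I,H^\sigma_D),
\]
Lipschitz on bounded sets, such that every solution $u\in C(I,H_D^{7/4})$ of (\ref{NLS}) with $u_0\in H^\sigma_D$ satisfies $u=\Psi(u,u_0)$.
\end{lem}

\begin{proof}
We first prove this with $\frac74$ replaced by any $\mu$ allowed in (\ref{prod}), assuming $2\le\sigma\le\mu+2$. For $u\in C(I,H^\mu_D)$ and $u_0\in H^\sigma_D$, consider the $\RR$-linear equation
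\begin{equation}\label{linz}
i\partial_tz-Az=2|u|^2z+u^2\overline z,\qquad z(0)=-i\big(Au_0+F(u(0))\big).
\end{equation}
By (\ref{prod}) with $\rho=\sigma-2$, its Duhamel form is a Volterra equation in $C(I,H_D^{\sigma-2})$, with coefficients polynomial in $u$. It has a unique solution $z$, which is a $C^\infty$ function of $(u,u_0)$ and, by Gronwall's lemma, Lipschitz on bounded sets. Put $\Psi(u,u_0)=A^{-1}(iz-F(u))$.

Suppose now that $u$ solves (\ref{NLS}). The quotient $z_h=h^{-1}(u(\cdot+h)-u)$ solves a linear equation whose coefficients tend uniformly to those of (\ref{linz}) as $h\to0$. Duhamel's formula and $u_0\in H^2_D$ give $z_h(0)\to z(0)$ in $L^2$. By Gronwall's lemma, $z_h\to z$ in $L^2$, locally uniformly in the interior of $I$. So $\partial_tu=z$, and the equation reads $u=\Psi(u,u_0)$.

To conclude, compose at most three such maps. The choice $\mu=\frac74$ reaches the exponent $\min(\sigma,\frac{15}4)$. If necessary, $\mu=\frac{15}4$ then reaches $\min(\sigma,\frac{23}4)$, and finally $\mu=\sigma-2<\frac92$ reaches $\sigma$.
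\end{proof}

If $s<2\le\sigma$, Section \ref{proof} gives $u\in C(I,H_D^{7/4})$, and Lemma \ref{boot} gives (iii).

If $s\ge2$, then by (\ref{prod}) the map $\Phi$ is a contraction on a ball of $C(I,H_D^{7/4})$ for $T=T(R)$ small. As in Section \ref{proof}, the solution is unique in that space and is a Lipschitz, $C^\infty$ function of $u_0$. Lemma \ref{boot}, applied with the exponents $s$ and $\sigma$, gives (i), (ii) and (iii). This completes the proof of Theorem \ref{main}.

\section{The bound $\frac{13}2$ is sharp}\label{sharp}

Let $u_0=r^{-1}\sin(\pi r)$, which lies in every $H^s_D$. Suppose that a solution $u$ belongs to $C([-T,T],H_D^{13/2})$ for some $T>0$. The equation gives
\[
Q(t):=\int_0^tF(u)\dd t'=i(u(t)-u_0)-A\int_0^tu\dd t'\in H_D^{9/2},
\]
so $\Delta^2Q(t)\in H_D^{1/2}=H_{00}^{1/2}(B)$. Every $g$ in this space satisfies $\int_B|g|^2(1-|x|)^{-1}\dd x<\infty$ \cite[Ch.~1, Theorem 11.7]{LM}. Since $H^{13/2}(B)\subset C^4(\overline B)$, the function $\Delta^2Q(t)$ is continuous on $\overline B$, so it must vanish on $\partial B$. Dividing by $t$ and letting $t\to0$, we get $\Delta^2F(u_0)=0$ on $\partial B$.

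On the other hand, $\Delta^2f=r^{-1}\partial_r^4(rf)$ for radial $f$, and
\[
rF(u_0)=r^{-2}\sin^3(\pi r)=-\pi^3(r-1)^3+2\pi^3(r-1)^4+O(|r-1|^5).
\]
Thus $\Delta^2F(u_0)=48\pi^3$ on $\partial B$, a contradiction.

\end{document}
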